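# Limits on quantum fluctuations in the spinel spin ice MgEr₂Se₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat capacity, remnant entropy and diffuse scattering of MgEr₂Se₄ depart from the dipolar spin-ice model, and this has been attributed to transverse exchange with $J_\perp/J_z\approx0.15$. Here, we replace that estimate with a sharp bound and prove limits on what transverse exchange can do. For the measured crystal-field doublet, one-electron superexchange gives two-spin-flip couplings of at most $2.3(1)\times10^{-3}J_0$, where $J_0$ is the largest Ising coupling available to an interaction of the same strength. For a spin ice with Coulomb-interacting monopoles, we prove an explicit lower bound on the entropy at every temperature. It excludes the reported 20% shortfall from the Pauling value throughout the measured range unless $J_0>2.7$ K, which is 45 times the fitted exchange. For arbitrary Ising interactions, including point dipoles, we confine the free energy and spin correlations by those of classical models. For nearest-neighbor quantum spin ice, we prove that the Pauling entropy survives down to the ring-exchange scale for all signs of the couplings.

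## I. Introduction

A remnant entropy near Pauling's value, $s_P=\frac12\ln\frac32=0.203$ per spin, is the standard signature of spin ice [1], and the dipolar spin-ice (DSI) model accounts for it [2]. Transverse exchange lets the system tunnel between ice states. Perturbation theory places the resulting entropy release at a ring-exchange scale $J_\perp^3/J_z^2$ [3]. Quantum Monte Carlo supports this for the nearest-neighbor XXZ model, for the sign of $J_\perp$ that can be simulated [4].

The erbium spinels brought these questions to a new structure [5,6]. Reig-i-Plessis *et al.* found that no DSI model with first- and second-neighbor exchange fits both the heat capacity and the powder diffuse scattering of MgEr₂Se₄ [7]. They also found a remnant entropy about 20% below $s_P$, a shortfall of 0.04 [7,8]. They proposed quantum fluctuations as the cause, and estimated $J_\perp/J_z\approx0.15$ from the two largest components of the ground doublet. A later review pointed to the low-lying crystal electric field (CEF) levels [8].

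The estimate comes from a scaling argument of Rau and Gingras [9], which rests on the fact that superexchange generates multipoles only up to rank seven [9,10]. Those authors gave heuristic bounds and a model calculation for the titanates, and named CdEr₂Se₄ as a place where quantum effects might be larger. We know of no corresponding calculation for the Er spinels. Nor do we know of a proved relation between transverse exchange and the entropy of a spin ice.

Here, we supply both. We first obtain the optimal bound on the transverse couplings, which is about sixty times below the earlier estimate. We then prove nonperturbative inequalities for the entropy, heat capacity and diffuse scattering. The proofs are in the appendices, and no simulations are used.

## II. Model Hamiltonian

The measured ground doublet of Er³⁺ is [7]

$$
\begin{aligned}
|\psi^\pm\rangle={}&\pm0.9165|\pm\tfrac{15}2\rangle+0.3600|\pm\tfrac92\rangle\pm0.1581|\pm\tfrac32\rangle\\
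&-0.0731|\mp\tfrac32\rangle\pm0.0036|\mp\tfrac92\rangle+0.0035|\mp\tfrac{15}2\rangle .
\end{aligned}\tag{1}
$$

Let $x_i,y_i,z_i$ be Pauli matrices in this doublet. The magnetic moment is proportional to $z_i$. With nearest-neighbor transverse exchange, dipolar-octupolar symmetry gives $H=H_0+V$ [11], where $H_0$ depends only on the $z_i$ and

$$
V=\sum_{\langle ij\rangle}\left[J_{xx}x_ix_j+J_{yy}y_iy_j+J_{xz}(x_iz_j+z_ix_j)\right].\tag{2}
$$

In the DSI model, $H_0$ consists of $J_{nn}\sum_{\langle ij\rangle}z_iz_j$, further-neighbor exchange and the dipolar interaction. We take $J_{nn}=0.06$ K and $D_{nn}=\frac53D=1.06$ K from Ref. [7].

We use $N$ spins on a periodic lattice with no loop of tetrahedra shorter than six, and set $k_B=1$ and $\beta=1/T$. For a tetrahedron $a$ we write $M_a=\sum_{i\in a}z_i$, so the ice rule is $M_a=0$ and

$$
\sum_{\langle ij\rangle}z_iz_j=\tfrac12\sum_aM_a^2-N .\tag{3}
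$$

Ice states are Eulerian orientations of the diamond lattice. A loopless 4-regular graph on $n$ vertices has at least $(3/2)^n$ of these [13]. The entropy per spin of the ice manifold therefore obeys $s_{\rm ice}\ge s_P$.

## III. Transverse exchange

In the standard charging approximation [9,12], superexchange is bilinear in one-electron operators:

$$
H_{\rm ex}=\sum I_{\alpha\beta,\gamma\delta}\,(f^\dagger_{1\alpha}f_{1\beta})(f^\dagger_{2\gamma}f_{2\delta}).\tag{4}
$$

We leave $I$ arbitrary, so all hopping amplitudes and ligand geometries are covered. We treat the ion as a Russell–Saunders ${}^4I_{15/2}$ multiplet.

For each Pauli matrix $\sigma^\mu$ of the doublet, define the one-electron density matrix $\gamma^\mu_{\alpha\beta}=\frac12{\rm Tr}(\sigma^\mu f_\alpha^\dagger f_\beta)$. Projecting Eq. (4) gives $J_{\mu\nu}=\sum I_{\alpha\beta,\gamma\delta}\gamma^\mu_{\alpha\beta}\gamma^\nu_{\gamma\delta}$. If $\Lambda$ is the largest singular value of the time-odd block of $I$, then

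$$
|J_{\mu\nu}|\le\Lambda\,\|\gamma^\mu\|\,\|\gamma^\nu\| ,\tag{5}
$$

where the norm is Hilbert–Schmidt. For $\mu=\nu$, equality is reached by an $I$ of rank one. Thus $J_0=\Lambda\|\gamma^z\|^2$ is the largest Ising coupling that an interaction of strength $\Lambda$ can produce.

Appendix A shows that $\|\gamma^\mu\|^2=\sum_kc_kw_k^\mu$. Here $w^\mu_k$ is the squared norm of the rank-$k$ part of $\sigma^\mu/2$, and $c_k$ is a constant of the free ion.

**Table I.** Multipole content of the doublet in Eq. (1).

| $k$ | $c_k$ | $w^x_k$ | $w^y_k$ | $w^z_k$ |
|---|---|---|---|---|
| 1 | 7.829 | $<10^{-7}$ | 0 | 0.1405 |
| 3 | 0.538 | $3.39\times10^{-4}$ | $3.76\times10^{-4}$ | 0.1213 |
| 5 | 0.641 | $1.4\times10^{-5}$ | $2\times10^{-6}$ | 0.1005 |
| 7 | 1.184 | $2.430\times10^{-3}$ | $2.404\times10^{-3}$ | 0.0673 |
| $\sum_k c_kw_k^\mu$ | | $3.07\times10^{-3}$ | $3.05\times10^{-3}$ | 1.310 |

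**Theorem 1.** For the doublet (1) and interactions of the form (4), the largest possible values of $|J_{xx}|/J_0$ and $|J_{yy}|/J_0$ are both $2.3(1)\times10^{-3}$. In particular,

$$
|J_{xx}|,\ |J_{yy}|\le0.0025\,J_0,\qquad |J_{xz}|\le0.05\,J_0 .\tag{6}
$$

The error bar comes from the published uncertainties in Eq. (1).

The earlier value was $(0.3600/0.9165)^2=0.15$. However, the $|\frac92\rangle$ component of $\psi^+$ and the $|-\frac{15}2\rangle$ component of $\psi^-$ differ by $\Delta J_z=12$, which no operator of rank seven can bridge. The largest allowed matrix element has $\Delta J_z=6$, and equals

$$
-2\,(0.2430\times0.9165\times0.0731+0.3190\times0.3600\times0.1581)=-0.069 .
$$

The coefficient 0.3600 enters only when multiplied by another small one. The same element has magnitude 0.071 for the CdEr₂Se₄ doublet of Ref. [6]. Even if the $c_k$ were replaced by arbitrary non-negative numbers, Table I would limit the ratio in Theorem 1 to 0.037.

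The scaling argument of Refs. [7,9] identifies the overall scale with the Ising superexchange, which here means $J_0\approx0.06$ K. Cancellations could make $J_0$ larger, so we keep it as a parameter.

## IV. Remnant entropy

Let $H_0=\sum_{i<j}\mathcal J_{ij}z_iz_j$, and let $-NJ''$ be its average over the ice states. For any $J'$ with $|J_{xx}|<J'\le J''$, define the classical energy $W\ge0$ by

$$
\min_z\Big[H_0-\tfrac{J'}2\sum_aM_a^2\Big]=-N(J''+W).\tag{7}
$$

**Theorem 2.** At every temperature, the entropy per spin of $H_0+V$ satisfies

$$
s(T)\ge s_{\rm ice}-\frac{W+\Gamma}{T},\tag{8}
$$

where

$$
\Gamma=\frac{J_{xz}^2\,(J''-J')}{(J'-|J_{xx}|)(J''-|J_{xx}|)}
+\frac9{J'}\left(|J_{xx}|+|J_{yy}|+\frac{J_{xz}^2}{J'-|J_{xx}|}\right)^2 .\tag{9}
$$

In the dumbbell form of the DSI model [14], which keeps the full Coulomb interaction between monopoles, $W=0$ for

$$
J'=J_{nn}+\tfrac43D=0.908\ {\rm K},\qquad J''=J'+\tfrac23\sqrt{\tfrac23}\,D=1.254\ {\rm K}.\tag{10}
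$$

The proof is in Appendix B. Combining Eqs. (6), (9) and (10) gives Table II.

**Table II.** Upper limits for the dumbbell model. The last column is the highest temperature at which the entropy could lie 0.04 below $s_P$.

| Couplings | $\Gamma$ (mK) | $s_P-s(0.45\ {\rm K})$ | $\Gamma/0.04$ |
|---|---|---|---|
| $J_0=0.06$ K | 0.004 | $10^{-5}$ | 0.1 mK |
| $J_0=1$ K | 1.4 | 0.0031 | 35 mK |
| $J_0=2$ K | 7.5 | 0.017 | 0.19 K |
| $J_0=2.7$ K | 17 | 0.038 | 0.43 K |
| $J_{xx}=J_{yy}=0.15J_{nn}$, $J_{xz}=0$ | 3.3 | 0.008 | 0.09 K |

The heat capacity data of Ref. [7] end at 0.45 K and were extrapolated classically below that. Within this model, the reported shortfall cannot develop in the measured range unless $J_0>2.7$ K. The last row shows that even the ratio 0.15, applied to the fitted exchange, supplies at most a fifth of it.

The energy $\Gamma$ is of second order in $V$. For nearest-neighbor interactions we can reach third order, the ring-exchange scale of Refs. [3,4]. In that case a uniform rotation removes $J_{xz}$ [11] and leaves an XYZ model.

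**Theorem 3.** There is a universal constant $C$ with the following property. For $H=\sum_{\langle ij\rangle}(J_xx_ix_j+J_yy_iy_j+Jz_iz_j)$ with $J>0$, and for all $N$ and $T$,

$$
s(T)\ge s_{\rm ice}-C\,\frac{\max(|J_x|,|J_y|)^3}{J^2\,T}.\tag{11}
$$

The proof is in Appendix C. It includes the frustrated signs, for which quantum Monte Carlo has a sign problem. We have not evaluated $C$, and none of our numbers depend on it.

## V. Heat capacity

We now allow $H_0$ to be any function of the $z_i$, including point dipoles and further-neighbor or multispin exchange. Let $H_0'$ be the same classical model with $J_{nn}$ lowered by $16J_{xz}^2/3T$, and let $g$ be its bond-averaged correlation $\langle z_iz_j\rangle$. Write $Z$, $Z_0$ and $Z_0'$ for the partition functions of $H$, $H_0$ and $H_0'$.

**Theorem 4.** With $J_2=|J_{xx}|+|J_{yy}|$,

$$
Z_0\le Z\le Z_0'\,e^{N\beta^2(8J_{xz}^2+36J_2^2)}\le Z_0\,e^{N\delta},\tag{12}
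$$

where

$$
\delta(T)=\frac{8(1+2g)J_{xz}^2+36J_2^2}{T^2}.\tag{13}
$$

The proof is in Appendix D. Estimates of a similar kind are known for a uniform transverse field [17].

An ice-forming model has $g\le0$, and Eq. (6) then gives $\delta\le0.021(J_0/T)^2$. With no assumption on $g$, the coefficient is 0.061. The numbers below use $g\le0$.

Let $c$ and $c_0$ be the quantum and classical heat capacities per spin. Equation (12) implies

$$
0\le\int_T^\infty[c(T')-c_0(T')]\left(\frac1T-\frac1{T'}\right)dT'\le\delta(T).\tag{14}
$$

This test requires no extrapolation to $T=0$.

The free energies per spin satisfy $0\le f_0-f\le T\delta$. Taking a second difference shows that the averages of $c/T$ and $c_0/T$ over a triangular window of half-width $\tau$ differ by at most $2\max(T\delta)/\tau^2$. For $J_0=0.06$ K and $\tau=0.3$ K, this is 0.0021 K⁻¹ at the 1.1 K peak, under 1% of a typical spin-ice peak.

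Concavity of $f$ also gives $s(T)\ge[f(T/2)-f(T)]/(T/2)$. Hence $s(T)$ is at least the mean classical entropy on $[T/2,T]$, minus $\delta(T/2)$. For $J_0=0.06$ K and $T=0.45$ K the subtraction is 0.0015. This is weaker than Theorem 2, but it applies directly to point dipoles.

For comparison, the heat capacity fit of Ref. [7] adds $J_{nnn}=-0.1$ K to the second-neighbor dipolar coupling, $-D/3\sqrt3=-0.122$ K. At leading order in $1/T$, this raises $N^{-1}\ln Z$ by $3(0.222^2-0.122^2)\,{\rm K}^2/T^2=0.10\,{\rm K}^2/T^2$. Transverse exchange could imitate that change only for $J_0>2$ K.

## VI. Neutron powder diffraction

Neutrons couple only to $z_i$. The energy-integrated scattering from the doublets in any resolution window is therefore $I=\langle A\rangle/N$ for some function $A$ of the $z_i$.

Let $I'(h)$ be the corresponding average in the classical model $H_0'-hTA$. Appendix D shows that, for every $h>0$,

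$$
I'(-h)-\delta/h\le I\le I'(h)+\delta/h .\tag{15}
$$

If the classical variance of $A$ is at most $Nv$ for $|h|\le\sqrt{2\delta/v}$, then

$$
|I-I'(0)|\le\sqrt{2v\delta}.\tag{16}
$$

For $J_0=0.06$ K at 0.47 K, the right-hand side is below $0.03\sqrt v$. The classical reference is itself a DSI model, with $J_{nn}$ shifted by about 0.1 mK. At this scale of exchange, the quantum terms cannot move either data set appreciably away from the family of models already fitted.

## VII. Discussion and conclusions

The material-specific conclusions rest on the projection onto the ground doublet, on Eq. (4), and on the size of $J_0$. The last has not been measured. We do not exclude a superexchange of several kelvin whose Ising part happens to cancel. Theorems 2–4 hold for any couplings that meet their stated conditions, whatever their origin.

Virtual CEF excitations [8] lie outside Eq. (2), and for these we offer only an estimate. A transverse dipolar field $B_\perp$ lowers both states of the doublet equally, by at most $(g_J\mu_BB_\perp)^2\langle \hat J_x^2\rangle/E_1$ at second order. Here $\langle \hat J_x^2\rangle=6.9$, $\langle\hat J_z\rangle=6.9$ and $E_1=47$ K. The six nearest neighbors give $g_J\mu_BB_\perp\le4\sqrt2D/(3\langle\hat J_z\rangle)=0.17$ K, so the shift is at most 4.5 mK per ion. Such a term lowers the right-hand side of Eq. (8) by at most 0.01 at 0.45 K. This estimate omits the fields of more distant spins.

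Our results do not identify the cause of the deviation, but two candidates remain open. One is Ising exchange beyond second neighbors. The other is the 6.2% impurity fraction. Treated as Er₂Se₃, it contains 0.078 Er ions per spinel ion, whose ground doublets carry an entropy $0.078\ln2=0.054$. The subtraction described in Ref. [7] models the excited impurity levels and allows for ordering of only a 0.55% fraction. Magnetic Bragg peaks of Er₂Se₃ are seen to saturate near 0.8 K [6], inside the measured range. This effect has the right sign and size, although it would not explain the same shortfall in a pure sample of CdEr₂Se₄.

In summary, the measured doublet of MgEr₂Se₄ allows two-spin-flip couplings of only about 0.2% of the superexchange scale. Unless that scale is far above the fitted exchange, transverse exchange does not explain the departure from the dipole-ice model. Equations (8) and (14) provide direct tests for other dipolar-octupolar materials in which a missing Pauling entropy is attributed to quantum fluctuations.

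## Appendix A: One-electron density matrices

The map $X\mapsto\gamma(X)$, with $\gamma(X)_{\alpha\beta}={\rm Tr}(Xf^\dagger_\alpha f_\beta)$, commutes with rotations. Each rank $k=0,\dots,15$ occurs once among operators on the multiplet. Schur's lemma then gives

$$
\|\gamma(X)\|^2=\sum_kc_k\|X_k\|^2,
$$

where $X_k$ is the rank-$k$ part of $X$. A single $f$ electron has $j\le7/2$, so $c_k=0$ for $k>7$. The Pauli matrices of a Kramers doublet are time-odd, so only odd $k$ contribute.

To find $c_k$, let $X$ project onto $|\frac{15}2\rangle$. Then

$$
\|X_k\|^2=p_k=\frac{2k+1}{16}\prod_{i=1}^k\frac{16-i}{16+i},
$$

which equals 0.16544, 0.20543, 0.10146 and 0.02461 for $k=1,3,5,7$.

This state is a single determinant with three holes. Up to the identity, a sign and a rotation, $\gamma(X)$ is the projector onto spin-up orbitals with $m_l=1,2,3$. The squared components of the orbital projector along the normalized orbital multipoles of rank $\ell=0,\dots,6$ are

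$$
A_\ell=\tfrac97,\ \tfrac97,\ \tfrac1{21},\ \tfrac16,\ \tfrac9{154},\ \tfrac1{21},\ \tfrac{25}{231}.
$$

They sum to 3, as they must. The spin projector is half scalar and half vector in squared norm. Coupling spin and orbit gives

$$
c_kp_k=\frac12\left[A_k+\frac{kA_{k-1}}{2k-1}+\frac{(k+1)A_{k+1}}{2k+3}\right]
=\tfrac{136}{105},\ \tfrac{73}{660},\ \tfrac{71}{1092},\ \tfrac{25}{858},
$$

with $A_7=A_8=0$. These sum to $3/2$ and yield the $c_k$ of Table I.

Next, label states by $n=J_z+15/2$. For $q\ge0$, the normalized multipole $T^k_q$ is $\hat J_+^q$ times a polynomial in $\hat J_z$. Its matrix elements are

$$
t(\xi)=\langle n+q|T_q^k|n\rangle\propto\sqrt{\tbinom{n+q}q\tbinom{15-n}q}\;P_{k-q}(\xi),\qquad \xi=n-\tfrac{15-q}2 ,
$$

with $\sum_nt^2=1$. The Hahn polynomials $P_r$ have parity $(-1)^r$ and obey

$$
P_{r+1}=\xi P_r-\frac{r(r+2q)\,[256-(r+q)^2]}{4\,[4(r+q)^2-1]}P_{r-1},\qquad P_0=1.
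$$

Set $T^k_{-q}=(T^k_q)^\dagger$, $u_q=\langle\psi^+|T^k_q|\psi^-\rangle$ and $d_q=\langle\psi^+|T_q^k|\psi^+\rangle$. Only $q=0,\pm3,\pm6$ contribute.

**Table III.** Matrix elements. The values of $t$ refer to $\xi=\frac32,\frac92,\frac{15}2$ for $q=0$, to $\xi=0,3,6$ for $q=3$, and to $\xi=\frac32,\frac92$ for $q=6$.

| $k,q$ | $t(\xi)$ | $u_q$ | $u_{-q}$ | $d_q$ |
|---|---|---|---|---|
| 1, 0 | 0.0813, 0.2440, 0.4067 | 0.0001 | | 0.3749 |
| 3, 0 | −0.1783, −0.2660, 0.4532 | 0.0077 | | 0.3427 |
| 5, 0 | 0.2562, −0.0735, 0.3185 | −0.0037 | | 0.2631 |
| 7, 0 | −0.3017, 0.3403, 0.1569 | 0.0071 | | 0.1699 |
| 3, 3 | 0.3742, 0.2955, 0.0950 | −0.0255 | 0.0019 | 0.0438 |
| 5, 3 | −0.3163, 0.0874, 0.3534 | 0.0010 | −0.0009 | 0.1252 |
| 7, 3 | 0.3128, −0.3112, 0.4766 | 0.0054 | 0.0032 | 0.1360 |
| 7, 6 | 0.3190, 0.2430 | −0.0689 | 0.0004 | 0.0267 |

The remaining entries of Table I follow from

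$$
w^x_k=u_0^2+\tfrac12\sum_{q>0}(u_q+u_{-q})^2,\qquad
w^y_k=\tfrac12\sum_{q>0}(u_q-u_{-q})^2,\qquad
w^z_k=d_0^2+2\sum_{q>0}d_q^2 .
$$

The published errors 0.0731(15) and 0.1581(16) change the dominant term $u_6^2$ by about 3%. Equation (5) now gives Theorem 1.

## Appendix B: The entropy bound

Let $E_{\min}$ be the ground-state energy and $F$ the free energy. Then

$$
NTs=\langle H\rangle-F\ge E_{\min}-F .\tag{B1}
$$

We bound $E_{\min}$ from below and $F$ from above.

**Energy of the XYZ model.** For $i\in a$, let $\bar a(i)$ be the other tetrahedron containing $i$, and define

$$
B_a=\frac14\sum_{i\in a}\ \sum_{j\in\bar a(i),\,j\ne i}(J_xy_ix_j-J_yx_iy_j).
$$

We have ${\rm i}[z,y]=2x$ and ${\rm i}[z,x]=-2y$, and each bond occurs twice in the sum over $a$. Therefore

$$
\sum_a{\rm i}[M_a,B_a]=\sum_{\langle ij\rangle}(J_xx_ix_j+J_yy_iy_j).
$$

For $J>0$, the operator $G_a=M_a+2{\rm i}B_a/J$ satisfies

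$$
0\le\tfrac J2G_a^\dagger G_a=\tfrac J2M_a^2+{\rm i}[M_a,B_a]+\tfrac2JB_a^2 .
$$

Since $\|B_a\|\le3(|J_x|+|J_y|)$, summing over the $N/2$ tetrahedra and using Eq. (3) gives

$$
\sum_{\langle ij\rangle}(J_xx_ix_j+J_yy_iy_j+Jz_iz_j)\ge-N\left[J+\frac{9(|J_x|+|J_y|)^2}{J}\right].\tag{B2}
$$

**Lower bound on $E_{\min}$.** The matrix $\begin{pmatrix}J&J_{xz}\\J_{xz}&J_{xx}\end{pmatrix}$ has eigenvalues $J+\phi(J)$ and $J_{xx}-\phi(J)$, where

$$
\phi(J)=\sqrt{\tfrac14(J-J_{xx})^2+J_{xz}^2}-\tfrac12(J-J_{xx}).
$$

Write

$$
H=\Big[H_0-\tfrac{J'}2\sum_aM_a^2\Big]+NJ'+\Big[J'\sum_{\langle ij\rangle}z_iz_j+V\Big].
$$

Equation (7) bounds the first bracket. A uniform rotation about $y$ turns the last bracket into an XYZ model, to which Eq. (B2) applies. Hence

$$
\frac{E_{\min}}N\ge-J''-W-\phi(J')-\frac9{J'}\big(|J_{xx}|+|J_{yy}|+\phi(J')\big)^2.\tag{B3}
$$

**Upper bound on $F$.** Take the uniform mixture of ice states and rotate every spin by $\theta$ about $y$. The entropy is $Ns_{\rm ice}$, and the energy per spin is

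$$
-(J''\cos^2\theta+2J_{xz}\sin\theta\cos\theta+J_{xx}\sin^2\theta).
$$

Optimizing $\theta$ in the Gibbs variational principle gives

$$
F/N\le-J''-\phi(J'')-Ts_{\rm ice}.\tag{B4}
$$

For $J>J_{xx}$ we have $\phi\le J_{xz}^2/(J-J_{xx})$ and $-d\phi/dJ\le J_{xz}^2/(J-J_{xx})^2$. Inserting these and Eqs. (B3) and (B4) into Eq. (B1) proves Eqs. (8) and (9).

**The dumbbell model.** Tetrahedron $a$ carries a charge $\nu_a=\pm M_a/2$, with the sign set by its diamond sublattice. The Hamiltonian is [14]

$$
H_0+NJ''=E_m\sum_a\nu_a^2+E_c\sum_{a<b}\frac{a_d}{r_{ab}}\nu_a\nu_b .
$$

Here $a_d$ is the diamond bond length, $E_c=\frac83\sqrt{2/3}\,D$ and $E_m=2J_{nn}+\frac83D+E_c$. Collecting the terms $z_i^2=1$ fixes $J''=(2E_m-E_c)/4$, up to a periodic-image correction that vanishes as $N\to\infty$.

Following Onsager [15], spread each charge over a sphere of radius $a_d/2$. The spheres do not overlap, so their interactions are unchanged, and each acquires a self-energy $E_c\nu_a^2$. The total field energy is non-negative. Thus

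$$
H_0+NJ''\ge(E_m-E_c)\sum_a\nu_a^2,
$$

with equality on ice states. This gives $W=0$ for $J'=(E_m-E_c)/2$, which is Eq. (10).

## Appendix C: The ring-exchange scale

We use a local Schrieffer–Wolff transformation, of the type developed in Ref. [16]. Let $\lambda=\max(|J_x|,|J_y|)/J$. Below, $C$ denotes constants independent of $N$, $T$ and the couplings.

Up to a constant, $H=H_J+V$, where

$$
H_J=\tfrac J2\sum_aM_a^2,\qquad V=\sum_bV_b,\qquad V_b=x_ix_j(J_x-J_yz_iz_j)
$$

for bonds $b=\langle ij\rangle$.

Let $P_b$ impose the ice rule on the three tetrahedra touching $b$, and let $\bar P_b=1-P_b$. Then $P_bV_bP_b=0$. On the range of $P_b$, the operator $V_b$ raises $H_J$ by $\Delta_b=(8+4z_iz_j)J$. Define

$$
S=\sum_b\left(V_b\Delta_b^{-1}P_b-{\rm h.c.}\right),\qquad V'=\sum_b(V_bP_b+P_bV_b),
$$

so that $[S,H_J]=-V'$. Taylor's theorem gives

$$
e^SHe^{-S}=H_J+\sum_b\bar P_bV_b\bar P_b+[S,V-\tfrac12V']+R .
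$$

The remainder $R$ consists of unitarily conjugated double commutators of $S$ with $V$ and $V'$. These are sums of $O(N)$ local terms, so $\|R\|\le C\lambda^3JN$.

The second term vanishes on ice states. It is at least $-C\lambda H_J$, because $\bar P_b$ is bounded by the sum of $M_a^2/4$ over three tetrahedra.

The third term is a sum over nearby pairs of bonds $b,b'$. For each piece, let $\Pi$ impose the ice rule on every tetrahedron touching its support. There are two cases.

- If $b\ne b'$, the piece flips two or four spins. A set of flips that preserves the ice rule must contain a closed loop, which needs at least six spins. The piece therefore vanishes between factors of $\Pi$.
- If $b=b'$, the piece equals $-V_b^2\Delta_b^{-1}\Pi$ between factors of $\Pi$. An ice tetrahedron has four antiparallel and two parallel bonds. Its six bonds therefore sum to $-\epsilon\Pi$, with $\epsilon=(J_x+J_y)^2/J+(J_x-J_y)^2/6J$.

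Hence $[S,V-\frac12V']=-\epsilon N/2+\sum_XO_X$. Each $O_X$ is Hermitian and local, with $\|O_X\|\le C\lambda^2J$ and $\Pi_XO_X\Pi_X=0$. The Cauchy–Schwarz inequality gives

$$
O_X\ge-\|O_X\|\left[\lambda\Pi_X+(1+\lambda^{-1})(1-\Pi_X)\right].
$$

For $\lambda\le1$, it follows that

$$
e^SHe^{-S}\ge(1-C\lambda)H_J-\epsilon N/2-C\lambda^3JN .
$$

For $\lambda$ below a universal $\lambda_0$, we conclude that $E_{\min}\ge-\epsilon N/2-C\lambda^3JN$.

In the uniform ice mixture, $H_J$, the second term and every $O_X$ have zero expectation. Therefore

$$
F\le-\epsilon N/2+C\lambda^3JN-NTs_{\rm ice}.
$$

The second-order energy cancels in Eq. (B1), which proves Eq. (11) for $\lambda\le\lambda_0$. For $\lambda>\lambda_0$, the bound $\|V\|\le6\lambda JN$ gives $s\ge s_{\rm ice}-6\lambda J/T$. This implies Eq. (11) after enlarging $C$.

## Appendix D: Comparison with classical models

Since $V$ has no diagonal elements, the Peierls–Bogoliubov inequality gives $Z\ge Z_0$.

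For the upper bound we use Bogoliubov's inequality [18], which states that in any Gibbs state

$$
|\langle[X,Y]\rangle|^2\le\tfrac\beta2\,\langle YY^\dagger+Y^\dagger Y\rangle\,\langle[[X,H],X^\dagger]\rangle .
$$

Let $O_i$ be the part of $H$ that anticommutes with $z_i$, and choose $X=z_i$ and $Y=z_iO_i$. Then $[X,Y]=2O_i$ and $[[X,H],X]=-4O_i$, so

$$
0\le-\langle O_i\rangle\le\beta\langle O_i^2\rangle .\tag{D1}
$$

Let $n_i$ be the sum of $z_j$ over the six neighbors of $i$. Split $V=V_1+V_2$, where $V_1=J_{xz}\sum_ix_in_i$. For $0\le t\le1$, consider

$$
H_t=H_0+tV_1+t^2V_2-\tfrac23(1-t^2)\beta J_{xz}^2\sum_in_i^2 .
$$

For this Hamiltonian, $\sum_iO_i=tV_1+2t^2V_2$. The two-spin part of $O_i$ has norm at most $6t^2J_2$. Using $(a+b)^2\le\frac43a^2+4b^2$ gives

$$
O_i^2\le\tfrac43t^2J_{xz}^2n_i^2+144\,t^4J_2^2 .
$$

Equation (D1) then yields

$$
\frac{d\ln Z_t}{dt}=-\frac\beta t\sum_i\langle O_i\rangle-\tfrac43t\beta^2J_{xz}^2\sum_i\langle n_i^2\rangle\le144\,t^3\beta^2J_2^2N .
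$$

Integration gives $\ln Z\le\ln Z_{t=0}+36\beta^2J_2^2N$, and $H_{t=0}$ is classical.

The pyrochlore adjacency matrix $\mathsf A$ has spectrum in $[-2,6]$, so $\mathsf A^2\le12+4\mathsf A$. Hence

$$
\sum_in_i^2\le12N+8\sum_{\langle ij\rangle}z_iz_j ,
$$

which proves the middle inequality of Eq. (12). Convexity in $J_{nn}$ gives $\ln Z_0'-\ln Z_0\le16\beta^2J_{xz}^2gN$, which proves the last.

Finally, the middle inequality also holds with $H_0$ replaced by $H_0-hTA$. Combining it with the Peierls–Bogoliubov inequality and the other two parts of Eq. (12) gives

$$
h\langle A\rangle\le\ln\frac{Z[H-hTA]}{Z}\le\ln\langle e^{hA}\rangle_{H_0'}+N\delta
$$

for either sign of $h$. By convexity, the last logarithm is at most $hNI'(h)$, which gives Eq. (15). Under the variance hypothesis it is at most $N[hI'(0)+vh^2/2]$. Choosing $|h|=\sqrt{2\delta/v}$ gives Eq. (16).
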